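\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ol}{\overline}
\newcommand{\dgar}{\mathtt{dgart}^{\leq 0}(k)}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\hfib}{h-fib}
\DeclareMathOperator{\id}{id}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\begin{document}

\title[Deformations without the gauge group]{Deformations of homotopy algebras\\ without the gauge group}
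\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Fix a dg operad $\CO$ over a field $k$ of characteristic zero, an
$\CO$-algebra $A$ and a cofibrant resolution $P\to A$. Hinich~\cite{dha}
organized the deformations of $A$ over an artinian dg algebra $(R,\fm)$
into a simplicial set $\Def_A(R)$. For non-positively graded $\CO$ and $A$
he proved that the functor $\Def_A$ is equivalent to the nerve
$\Sigma_\fg$ of the dg Lie algebra $\fg=\Der(P,P)$.

This note gives a simpler proof of that theorem. It consists of one
construction and two short propositions about it.

\subsection{}
The proof in~\cite{dha} goes through the simplicial Deligne groupoid,
whose objects are Maurer--Cartan elements and whose morphisms are gauge
transformations. It has three parts.

(a) The nerve of this groupoid is equivalent to $\Sigma_\fg(R)$. Here one
shows that the simplicial gauge group is contractible and that every
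simplex of $\Sigma_\fg(R)$ is gauge equivalent to a constant one.

(b) Reduction modulo $\fm$ is a fibration of simplicial categories, so
its fibre computes $\Def_A(R)$. This uses the homotopy invariance of $\fg$
and of $\Sigma_\fg$, a model structure on simplicial categories, and
exactness properties of their nerve.

(c) The fibre is the Deligne groupoid. For this one trivializes cofibrant
deformations as graded algebras, checks that perturbing the differential
of $R\otimes P$ gives a cofibrant algebra, and writes morphisms as
exponentials.

The closest later work is that of Pridham~\cite{pr1}, who extends the
theorem to any operad and any algebra with cohomology bounded above, and
determines what $\fg$ governs in the remaining cases. His proof has the
same three parts. Part (a) is taken from~\cite{pr2}. Part (b) is done by
obstruction theory and Bergner's model structure~\cite{be}. In part (c),
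cofibrancy is replaced by a comparison of simplicial localizations.
A version of the theorem for Lie algebroids is due to
Nuiten~\cite[7.18]{nu}.

\subsection{}
Our proof does without the Deligne groupoid and without a model structure
on simplicial categories. An $n$-simplex $z$ of $\Sigma_\fg(R)$ defines an
algebra $P_z$ over $\Omega_n\otimes R\otimes\CO$, where $\Omega_n$ is the
algebra of polynomial forms on $\Delta^n$. We forget the action of
$\Omega_n$ and consider all cofibrant resolutions $F:B\to P_z$ over
$R\otimes\CO$. The triples $(B,z,F)$ can be looked at in two ways.

If $z$ is fixed, the choice of $(B,F)$ is contractible, because cofibrant
resolutions can be made functorial. If $B$ and the reduction of $F$ modulo
$\fm$ are fixed, the choice of $(z,F)$ is contractible, by an obstruction
calculation. The theorem follows by comparing the two statements.

\subsubsection{}
The tools are old. Comparing two projections of a bisimplicial set is the
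method of Quillen's Theorems A and B~\cite{qu}, and Rezk~\cite{re}
described spaces of algebra structures as homotopy fibres of maps of
nerves. Contractibility of categories of resolutions is standard,
see~\cite[14.6]{hir}. The obstruction calculation is of the kind used
in~\cite{gm}. Its case $n=0$ corresponds to the lifting of arrows
in~\cite[4.2.1]{dha}, which is proved by obstruction theory
in~\cite[Sect.~2]{pr1}. Our contribution is to let $z$ vary over the
simplex in that calculation and to resolve $P_z$. This one calculation
then accounts for objects, morphisms and higher homotopies together, and
parts (a) and (c) are no longer needed.

\subsection{Content of the Sections}
Section~\ref{algebras} states the theorem and proves two elementary
lemmas. Section~\ref{marked} contains the construction and the two
propositions. The theorem is deduced in Section~\ref{final}, where we also
recover Pridham's extension to algebras with cohomology bounded above.
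The Appendix lists the general facts that we quote. None of them concerns
deformations or Maurer--Cartan elements.

\subsection{Notation}
Complexes are cohomologically graded and may be unbounded, and
$\otimes=\otimes_k$. The objects of $\dgar$ are the finite-dimensional
non-positively graded commutative dg algebras $R=k\oplus\fm$, with $\fm$ a
nilpotent dg ideal. A bar denotes reduction modulo $\fm$ of a module or of
a map. A cofibrant resolution is a quasi-isomorphism, not necessarily
surjective, whose source is cofibrant.

We write $\Omega(K)$ for the polynomial forms on a simplicial set $K$, so
that $\Omega_n=\Omega(\Delta^n)$. If $F$ is a map from $B$ to an
$\Omega_n$-module, $F^\sharp$ is its $\Omega_n$-linear extension to
$\Omega_n\otimes B$. By the Poincar\'e lemma, $F^\sharp$ is a
quasi-isomorphism if and only if $F$ is.

The nerve $\CN$ of a simplicial category, or of any simplicial object in
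categories, is the diagonal of its degreewise nerve. Homotopy fibres are
formed functorially. All algebras belong to a fixed universe.

\section{Homotopy algebras}
\label{algebras}

\subsection{}
For $R\in\dgar$ let $\CW(R)$ be the following simplicial category. Its
objects are the cofibrant $R\otimes\CO$-algebras. An $n$-morphism from $B$
to $B'$ is a quasi-isomorphism of algebras $h:B\to\Omega_n\otimes B'$, and
the composite of $h$ and $h'$ is $h'^\sharp h$.

A map $B\to\Omega_n\otimes B'$ is a quasi-isomorphism if and only if its
value at one (equivalently, each) vertex of $\Delta^n$ is. Hence,
by~\ref{model}, base change along $R\to R'$ gives a simplicial functor
$\CW(R)\to\CW(R')$. We make base change strictly functorial in the usual
way, by recording an object over $R$ as a map $R_0\to R$ together with a
cofibrant algebra over $R_0$.

\begin{defn}[\cite{dha,uc}]
Let $P\to A$ be any cofibrant resolution and let $\fg=\Der(P,P)$ be the
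tangent Lie algebra. Put
$$\Def_A(R)=\hfib_P\bigl(\CN\CW(R)\to\CN\CW(k)\bigr),\qquad
\Sigma_\fg(R)_n=\MC(\Omega_n\otimes\fm\otimes\fg),$$
where $\MC$ is the set of degree one solutions of $dz+\frac12[z,z]=0$.
\end{defn}

\begin{thm}[{Hinich \cite[2.1.2]{dha}}]\label{main}
If $\CO$ and $A$ are non-positively graded, the functors $\Def_A$ and
$\Sigma_\fg$ on $\dgar$ are connected by a chain of natural weak
equivalences.
\end{thm}

The proof is given in~\ref{proof}.

\subsection{Two lemmas}
Both are well known. The second is a form of Nakayama's lemma.

\begin{lem}\label{inv}
Let $h:C\to C'$ be a quasi-isomorphism of cofibrant algebras over a dg
operad. Let $Y$ be an algebra and $M$ a $C'$-module. Then
\begin{enumerate}
\item $\Hom(C',\Omega_\bullet\otimes Y)\to\Hom(C,\Omega_\bullet\otimes Y)$
is a weak equivalence;
\item $\Der(C',M)\to\Der(C,M)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

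\begin{proof}
By Brown's lemma, applied to algebras over $C'$, we may assume that $h$ is
an acyclic cofibration. Lifting against the surjections
$\Omega_n\otimes Y\to\Omega(\partial\Delta^n)\otimes Y$ shows that the
first map is an acyclic Kan fibration. For complexes $U\subset V$, lift
against the surjection of split square-zero extensions
$C'\oplus\Hom_k(V,M)\to C'\oplus\Hom_k(U,M)$. This shows that the second
map has the right lifting property for all inclusions of complexes, so it
is a surjective quasi-isomorphism.
\end{proof}

\begin{lem}\label{nak}
Let $R\in\dgar$ and let $M$ be a dg $R$-module which is projective as a
graded module.
\begin{enumerate}
\item If $H^{>t}(\ol M)=0$, then $H^{>t}(M)=H^{>t}(\fm M)=0$. In
particular, $M$ is acyclic if $\ol M$ is.
\item If $M$ is acyclic and $H(\ol M)$ is bounded above, then $\ol M$ is
acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
The finite filtration $\fm^iM$ has quotients
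$(\fm^i/\fm^{i+1})\otimes\ol M$, and $R$ is non-positively graded. This
gives (1). If $M$ is acyclic and $H^{>t}(\ol M)=0$, then
$H^t(\ol M)\cong H^{t+1}(\fm M)=0$ by (1). So (2) follows by descending
induction on $t$.
\end{proof}

\section{Marked algebras}
\label{marked}

\subsection{Definition}
An element $z\in\Sigma_\fg(R)_n$ acts on $\Omega_n\otimes R\otimes P$ as an
$\Omega_n\otimes R$-linear derivation, and $(d+z)^2=0$. We obtain an
$\Omega_n\otimes R\otimes\CO$-algebra
$$P_z=(\Omega_n\otimes R\otimes P,\ d+z),\qquad
\ol{P_z}=\Omega_n\otimes P.$$

For $B\in\CW(R)$ define the simplicial set $X_R(B)$ of \emph{markings} of
$B$. Its $n$-simplices are the pairs $(z,F)$, where $z\in\Sigma_\fg(R)_n$
and $F:B\to P_z$ is a map of $R\otimes\CO$-algebras whose reduction
$\ol F:\ol B\to\Omega_n\otimes P$ is a quasi-isomorphism. An $n$-morphism
$h$ with target $B$ acts by $(z,F)\mapsto(z,F^\sharp h)$. Thus $X_R$ is a
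contravariant simplicial functor on $\CW(R)$. For $R=k$ we have $z=0$, and
$X_k$ is the functor represented by $P$.

Let $\CE(R)=\CW(R)/X_R$ be the category of elements of $X_R$,
see~\ref{elements}. In simplicial degree $n$ its objects are the triples
$(B,z,F)$ with $(z,F)\in X_R(B)_n$. Morphisms exist only between triples
with the same $z$, and a morphism $(B,z,F)\to(B',z,F')$ is an $n$-morphism
$h$ from $B$ to $B'$ with $F=F'^\sharp h$. There are two projections
$$\Sigma_\fg(R)\longleftarrow\CN\CE(R)\longrightarrow\CN\CW(R).$$
Base change does not alter $\ol F$, so this diagram is functorial in $R$.

\subsection{Equivalence}
We first fix $z$ and let $(B,F)$ vary.

\begin{prop}\label{resolve}
If $\CO$ and $A$ are non-positively graded, the projection
$\CN\CE(R)\to\Sigma_\fg(R)$ is a weak equivalence.
\end{prop}

\begin{proof}
In degree $n$, the category $\CE(R)$ is a disjoint union of categories
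$\CE_z$ indexed by $z\in\Sigma_\fg(R)_n$. By~\ref{bisimplicial}(1) it
suffices to show that each $\CE_z$ has a contractible nerve. Let $\CR_z$
be the category of all cofibrant resolutions $F:B\to P_z$ of the
$R\otimes\CO$-algebra $P_z$, with morphisms defined as in $\CE_z$.

\smallskip
1. \emph{$\CR_z$ is contractible.}
Let $\varepsilon:Q\to\id$ be a functorial cofibrant resolution of
$R\otimes\CO$-algebras. Define an endofunctor $T$ of $\CR_z$ by
$$T(B,F)=\bigl(Q(\Omega_n\otimes B),\,F^\sharp\varepsilon\bigr),\qquad
T(h)=Q(h^\sharp),$$
where ordinary maps are regarded as constant $n$-morphisms. The map
$\varepsilon:Q(\Omega_n\otimes B)\to\Omega_n\otimes B$ is an $n$-morphism
with target $B$. So we have natural transformations
$$(B,F)\xleftarrow{\ \varepsilon\ }T(B,F)
\xrightarrow{\ Q(F^\sharp)\ }(QP_z,\varepsilon),$$
which connect the identity functor to a constant one.

\smallskip
2. \emph{$\CE_z$ is either empty or equal to $\CR_z$.}
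Lemma~\ref{nak}(1), applied to the cone of $F$, shows that
$\CE_z\subset\CR_z$. If $h:(B,F)\to(B',F')$ is a morphism of $\CR_z$, then
$\ol h$ is a quasi-isomorphism. Hence $\ol F$ is a quasi-isomorphism if
and only if $\ol{F'}$ is. The claim follows, as $\CR_z$ is connected.

\smallskip
3. \emph{$\CE_z$ is not empty.}
Since $H(\ol{P_z})=H(A)$, Lemma~\ref{nak}(1) gives $H^{>0}(P_z)=0$.
Construct a cofibrant resolution $F:B\to P_z$ by adjoining free
generators, first to make $H(F)$ surjective and then, repeatedly, to kill
its kernel. As $R\otimes\CO$ is non-positively graded, only generators of
degree $\leq0$ are needed, and $B$ is non-positively graded. The cone of
$F$ is acyclic, and the cohomology of its reduction is bounded above. By
Lemma~\ref{nak}(2), $\ol F$ is a quasi-isomorphism.
\end{proof}

\subsection{Lifting}
We now fix $B$ and $\ol F$ and let $(z,F)$ vary. Here $\CO$ and $A$ are
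arbitrary.

\begin{prop}\label{lift}
For every $B\in\CW(R)$ the map $X_R(B)\to X_k(\ol B)$,
$(z,F)\mapsto\ol F$, is an acyclic Kan fibration.
\end{prop}

\begin{proof}
Let $f:\ol B\to\Omega_n\otimes P$ be an $n$-simplex of $X_k(\ol B)$,
$n\geq0$, together with a lifting of its boundary to $X_R(B)$. We must
extend the lifting to $\Delta^n$.

\smallskip
1. \emph{The induction.}
Let $J$ be the kernel of the surjection
$\Omega_n\to\Omega(\partial\Delta^n)$. For $i\geq1$ put
$$S_i=(\Omega_n\otimes R)/(J\otimes\fm^i)=\Omega_n\oplus\fn_i,\qquad
\fn_i=(\Omega_n\otimes\fm)/(J\otimes\fm^i).$$
A \emph{solution over $S_i$} is an element $z\in\MC(\fn_i\otimes\fg)$
together with a map of $R\otimes\CO$-algebras $F:B\to(S_i\otimes P,d+z)$
such that $\ol F=f$. Since
$$S_1=\Omega_n\times_{\Omega(\partial\Delta^n)}
\bigl(\Omega(\partial\Delta^n)\otimes R\bigr),$$
our data are exactly a solution over $S_1$. For large $i$ we have
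$S_i=\Omega_n\otimes R$. So it is enough to lift a solution from $S_i$ to
$S_{i+1}$.

The kernel of $S_{i+1}\to S_i$ is $L=J\otimes(\fm^i/\fm^{i+1})$. It lies
in $\fn_{i+1}$, and $\fn_{i+1}L=0$. Hence $M=L\otimes P$ is a square-zero
ideal of $S_{i+1}\otimes P$. It is a module over $\Omega_n\otimes P$, and
through $f$ over $\ol B$.

\smallskip
2. \emph{The composite}
$$\phi:L\otimes\fg\longrightarrow\Der(P,M)
=\Der_{\Omega_n}(\Omega_n\otimes P,M)
\xrightarrow{\ u\mapsto uf\ }\Der(\ol B,M)$$
\emph{is a quasi-isomorphism.}
For the second arrow this is Lemma~\ref{inv}(2), applied to the
quasi-isomorphism $f^\sharp$ of cofibrant $\Omega_n\otimes\CO$-algebras.
The first arrow $L\otimes\Der(P,P)\to\Der(P,L\otimes P)$ is defined and
natural for any complex $L$. It is bijective when $L$ is
finite-dimensional, and both sides preserve homotopy equivalences in $L$.
Our $L$ has finite-dimensional cohomology by~\ref{forms}, so it is
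homotopy equivalent to a finite-dimensional complex.

\smallskip
3. \emph{The correction.}
Take a solution over $S_i$. Lift its first component to any
$z\in(\fn_{i+1}\otimes\fg)^1$. Lift its second component to a map
$F:B\to S_{i+1}\otimes P$ of graded $R\otimes\CO$-algebras, which is
possible because the graded algebra $B$ is a retract of a free one. Put
$D=d+z$. The failure of $(z,F)$ to be a solution is measured by
$$a=dz+\tfrac12[z,z]\in(L\otimes\fg)^2,\qquad b=DF-Fd.$$
The map $b$ is an $R$-linear derivation along $F$ with values in $M$.
Since $\fm M=0$, it is an element of $\Der(\ol B,M)^1$. Write $\delta$ for
the differential of this complex. We have $D^2=a$, while $D=d$ on $M$ and
$[a,z]=0$ because $\fn_{i+1}L=0$. Therefore
$$da=[a,z]=0,\qquad \delta b=Db+bd=D^2F=\phi(a).$$
Thus $(a,b)$ defines a cocycle in the cone of $\phi$. The cone is acyclic,
so there are $u\in(L\otimes\fg)^1$ and $v\in\Der(\ol B,M)^0$ with
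$$a=du,\qquad b=\phi(u)+\delta v.$$
Replace $(z,F)$ by $(z-u,F-v)$. Nothing changes over $S_i$, and $F-v$ is a
map of graded algebras since $M$ has square zero. The two errors become
$a-du=0$ and $b-\phi(u)-\delta v=0$. We have found a solution over
$S_{i+1}$.
\end{proof}

\section{Final}
\label{final}

\subsection{Proof of the Theorem}
\label{proof}
For $C\in\CW(k)$ the simplicial set $X_k(C)$ is a union of components of
$\Hom(C,\Omega_\bullet\otimes P)$. If $C\to C'$ is a quasi-isomorphism,
the preimage of $X_k(C)$ in $\Hom(C',\Omega_\bullet\otimes P)$ is
$X_k(C')$. So $X_k$ takes $0$-morphisms to weak equivalences, by
Lemma~\ref{inv}(1). By Proposition~\ref{lift} the same is true of $X_R$.

Consider the commutative square
$$\begin{CD}
\CN\CE(R)@>>>\CN\CE(k)\\
@VVV @VVV\\
\CN\CW(R)@>>>\CN\CW(k).
\end{CD}$$
By Corollary~\ref{fibre}, the homotopy fibres of the vertical maps at $B$
and at $\ol B$ are $X_R(B)$ and $X_k(\ol B)$. Hence the square is homotopy
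cartesian by Proposition~\ref{lift}.

Let $\Phi(R)$ be the homotopy fibre of the upper map at the vertex
$(P,0,\id)$. We have maps, natural in $R$,
$$\Def_A(R)\longleftarrow\Phi(R)\longrightarrow\CN\CE(R)
\longrightarrow\Sigma_\fg(R).$$
The first is a weak equivalence because the square is homotopy cartesian.
The third is one by Proposition~\ref{resolve}. The same proposition for
$R=k$ says that $\CN\CE(k)$ is contractible, so the second map is a weak
equivalence too. This proves Theorem~\ref{main}.\qed

\subsection{Concluding remarks}

\subsubsection{}
The grading hypothesis was used only in step 3 of
Proposition~\ref{resolve}. For arbitrary $\CO$ and $A$, the proof
therefore identifies $\Def_A(R)$ with the simplicial subset of
$\Sigma_\fg(R)$ on which $\CE_z$ is not empty. It consists of those $z$
for which a cofibrant resolution of $P_z$ remains a quasi-isomorphism
modulo $\fm$. This agrees with the inclusion of derived deformations into
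contraderived ones in~\cite{pr1}. In the counterexample~\cite[2.2]{dha},
$P_z$ is an acyclic complex while $P$ is not, so $\CE_z$ is empty.

\subsubsection{}
Step 3, and with it the theorem, also holds in Pridham's
generality~\cite{pr1}, where $\CO$ is arbitrary and $H^{>t}(A)=0$ for some
$t$. Take a resolution $B\to P_z$ with $B$ standard cofibrant, generated
by $V_1,V_2,\dots$ as in~\ref{model}. Then $H^{>t}(B)=0$ by
Lemma~\ref{nak}(1). To apply Lemma~\ref{nak}(2) we need only show that
$H(\ol B)$ is bounded above.

Compare the multidegrees in $V_1,V_2,\dots$ at the last place where they
differ. This is a well-ordering. It filters $B$ by dg $R$-submodules, with
quotients of the form $R\otimes V$ for complexes $V$. Consequently
$-\otimes_RB$ preserves quasi-isomorphisms. If $K\to k$ is a
non-positively graded semifree resolution over $R$, we get
$\ol B\simeq K\otimes_RB\simeq K\otimes_R\tau_{\leq t}B$. The last complex
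vanishes in degrees above $t$.

\section{Appendix: standard facts}

\subsection{Operad algebras}
\label{model}
The algebras over any dg operad over $k$ form a cofibrantly generated
model category, whose weak equivalences are the quasi-isomorphisms and
whose fibrations are the surjections~\cite[2.2, 4.1.1]{haha}. The small
object argument provides a functorial cofibrant resolution. An algebra is
\emph{standard cofibrant} if, as a graded algebra, it is freely generated
by $V_1\oplus V_2\oplus\cdots$, with $dV_j$ contained in the subalgebra
generated by $V_1,\dots,V_{j-1}$. The cofibrant algebras are the retracts
of the standard ones. In particular, a cofibrant $R\otimes\CO$-algebra is
projective as a graded $R$-module.

Brown's lemma~\cite[1.1.12]{ho} concerns a functor from a model category
to a category whose weak equivalences have the two-out-of-three property.
If it sends acyclic cofibrations between cofibrant objects to weak
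equivalences, it does the same to all weak equivalences between cofibrant
objects. In particular, extension of scalars, being a left Quillen
functor, preserves cofibrant algebras and the quasi-isomorphisms between
them.

\subsection{Polynomial forms}
\label{forms}
The map $k\to\Omega_n$ is a quasi-isomorphism, the restriction
$\Omega_n\to\Omega(\partial\Delta^n)$ is surjective, and
$H(\Omega(K))=H(K;k)$; see~\cite[Sect.~1, 2]{bg}. So the kernel of the
restriction has finite-dimensional cohomology. For a finite simplicial set
$K$ and a complex $V$, a compatible family of elements of
$\Omega_p\otimes V$ on the simplices of $K$ is the same as an element of
$\Omega(K)\otimes V$, since $-\otimes V$ preserves finite limits.

\subsection{Bisimplicial sets}
\label{bisimplicial}
Let $Y_\bullet\to Z_\bullet$ be a map of simplicial objects in simplicial
sets.
\begin{enumerate}
\item If every $Y_q\to Z_q$ is a weak equivalence, so is the map of
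diagonals~\cite[IV.1]{gj}.
\item Suppose that for every $[p]\to[q]$ the map
$Y_q\to Z_q\times^h_{Z_p}Y_p$ is a weak equivalence. Then so is
$Y_0\to Z_0\times^h_{\operatorname{diag}Z}\operatorname{diag}Y$.
This is~\cite[Prop.~1.6]{se}; see also~\cite[Sect.~2]{er}.
\end{enumerate}

\subsubsection{}
\label{elements}
Let $\CC$ be a simplicial category and $X$ a contravariant simplicial
functor from $\CC$ to simplicial sets. We denote by $\CC/X$ the simplicial
object in categories whose term of degree $n$ is the category of elements
of the presheaf $X_n$ on $\CC_n$. Then $\CN(\CC/X)$ is the diagonal of
$$Y_q=\coprod_{c_0,\dots,c_q}\CC(c_0,c_1)\times\dots\times
\CC(c_{q-1},c_q)\times X(c_q).$$
Statement (2) gives the following familiar form of Quillen's Theorem~B.

\begin{cor}\label{fibre}
If $X$ takes all $0$-morphisms to weak equivalences, then for every object
$c$ the natural map from $X(c)$ to the homotopy fibre of
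$\CN(\CC/X)\to\CN\CC$ at $c$ is a weak equivalence.
\end{cor}

\begin{proof}
Define $Z_q$ by omitting the factor $X(c_q)$ from $Y_q$. The homotopy
fibre of the projection $Y_q\to Z_q$ at a vertex $c_0\to\dots\to c_q$ is
$X(c_q)$. A map $[p]\to[q]$ acts on this fibre through a $0$-morphism of
$\CC$, so (2) applies.
\end{proof}

\end{document}
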